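\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Defn}[Theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathbb V}
\newcommand{\KK}{\mathcal K}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fn}{\mathfrak n}
\newcommand{\slp}{\mathfrak{sl}_p}
\newcommand{\hf}{\frac12}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\title{Submodules of the Grothendieck group of the Brauer category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be the algebra of the Brauer category $\mathcal B(\delta_0)$ over an algebraically closed field $K$ of characteristic $p\neq2$. Rui and Song identified its complexified Grothendieck group with the restriction of a level one module of $\mathfrak{sl}_\infty$ or $\widehat{\mathfrak{sl}}_p$ to a subalgebra $\g$. We determine the structure of this $\g$-module. It is irreducible only for $\delta_0\notin\Z1_K$. Suppose $\delta_0\in\Z1_K$. When $p=0$, we list all submodules. When $p>0$, every nonzero submodule contains all but finitely many of the block components. All irreducible subquotients are then finite dimensional, and we determine which ones occur. The maximal submodules correspond to the divisors of degree $\frac{\delta_0}{2}-1$ on the affine line with coefficients in $\Z/p\Z$.
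\end{abstract}

\maketitle

\section{Introduction}

The algebras of Brauer \cite{B} arose in the invariant theory of orthogonal and symplectic groups. They are the endomorphism algebras of the Brauer category $\mathcal B(\delta_0)$. Rui and Song \cite{RS} studied the locally unital algebra $B$ of this category over an algebraically closed field $K$ of characteristic $p\ne2$. Their main theorem says that
\[
\KK:=\C\otimes_\Z K_0(B\text{-mod}^\Delta)
\]
is the restriction of the irreducible $\mathfrak{sl}_K$-module $V(\varpi_{\frac{\delta_0-1}{2}})$ to a Lie subalgebra $\g$, whose generators act by translation functors. Here $\mathfrak{sl}_K$ is $\mathfrak{sl}_\infty$ or $\widehat{\mathfrak{sl}}_p$. If $\delta_0\notin\Z1_K$, then $\g=\mathfrak{sl}_K$. Otherwise $\g$ is the proper subalgebra generated by the elements $\tilde e_i=e_i+f_{-i}$.

That theorem was extended to cyclotomic Brauer categories in \cite{GRS}. Recently the action was lifted to an action of a $2$-iquantum group \cite{GRS2,GRSW,BSW}, and in characteristic zero the projective classes were matched with the $\imath$-canonical basis \cite{GR}. These works concern the functors and the distinguished bases. As far as we know, the structure of the restricted module itself has not been determined. The closest result is due to Serganova \cite{Se}, who found all submodules of the analogous module for the oriented Brauer category in characteristic zero. Also in characteristic zero, Comes and Heidersdorf \cite{CH} classified the thick tensor ideals of the Karoubi envelope of $\mathcal B(\delta_0)$. These span a chain of submodules of $\KK$.

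We sharpen the theorem of Rui and Song by describing the $\g$-module $\KK$ for every $\delta_0\in\Z1_K$ and every $p\neq2$. In all these cases $\KK$ is indecomposable and has no irreducible submodule. When $p=0$, the nonzero submodules are indexed by $\mathbb N^2$, and we compute the irreducible subquotients (Theorem~\ref{zero}).

The case $p>0$ is our main concern. We construct an automorphism of the completed affine Lie algebra which preserves each integrable highest weight module and moves $\g$ onto a subalgebra of finite codimension in a current algebra $\slp[s]$ (Theorem~\ref{untwist} and Proposition~\ref{image}). From it we deduce the following.
\begin{enumerate}
\item Every nonzero submodule of $\KK$ contains all but finitely many of its block components. So a nonzero thick tensor ideal contains all but finitely many of the partial blocks of \cite{RS} (Theorem~\ref{cofinite} and Corollary~\ref{blocks}).
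\item The maximal submodules of $\KK$ correspond bijectively to the finitely supported functions $k:\C\to\Z/p\Z$ with $\sum_a k(a)=\frac{\delta_0}{2}-1$. The quotients are explicit tensor products of exterior powers, and the maximal submodules have zero intersection (Theorem~\ref{maximal}).
\item The irreducible subquotients of $\KK$ are exactly the finite dimensional irreducible $\g$-modules on which $\tilde e_0$ has integer eigenvalues (Theorem~\ref{factors}).
\end{enumerate}
We do not list all submodules when $p>0$. In fact their lattice contains the lattice of subspaces of an infinite dimensional vector space (Proposition~\ref{wild}). Theorems~\ref{untwist} and~\ref{uniform} hold at every positive level, and so apply to the modules categorified in \cite{GRS}. We prove (1)--(3) only at level one, which is the case of the Brauer category.

Several ingredients have precedents. The argument for $p=0$ is the one which finds the ideals of a Bratteli diagram \cite{Bra}. For the Onsager algebra, a realization inside a current algebra appears in \cite{El}. Lemma~\ref{finite} adapts the use of Garland's identity in \cite{CP}; see \cite{NSS} for the finite dimensional irreducible modules of equivariant map algebras. Proposition~\ref{coinv} is the level one fusion rule for conformal blocks \cite{TUY}, of which we include a short proof. Filtrations of integrable modules over the full current algebra are studied in \cite{KL}.

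Section~2 fixes notation, and section~3 treats $p=0$. In section~4 we move $\g$ into the current algebra. Section~5 shows that nonzero submodules contain extremal vectors. The irreducible quotients and subquotients are found in section~6.

\section{The Grothendieck group and the Lie algebra $\g$}

Put $I_0=\frac{\delta_0-1}{2}+\Z1_K$. Let $\mathfrak{sl}_K$ be the complex (derived) Kac--Moody algebra with Chevalley generators $e_i,f_i,h_i$ for $i\in I_0$, where $i$ is adjacent to $i\pm1$. From now on we assume $\delta_0\in\Z1_K$, so $I_0=-I_0$. Let $\g$ be the subalgebra generated by $\tilde e_i=e_i+f_{-i}$, $i\in I_0$.

We use the standard modules $\Delta(\lambda)$, the indecomposable projectives $P(\lambda)$ and the functors $\tilde E_i$ of \cite{RS}. Both $\{[\Delta(\lambda)]\}$ and $\{[P(\lambda)]\}$ are bases of $\KK$, indexed by $p$-regular partitions.

\begin{Theorem}[{\cite[Theorem~4.3]{RS}}]\label{RS}
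There is a linear isomorphism $\KK\cong V(\varpi_{\frac{\delta_0-1}{2}})$ under which $\tilde E_i$ acts as $\tilde e_i$. It sends $[\Delta(\lambda)]$ to a vector of weight
\[
\wt(\lambda)=\varpi_{\frac{\delta_0-1}{2}}-\sum_{x\in\lambda}\alpha_{\frac{\delta_0-1}{2}+c(x)},
\]
where $c(x)$ is the content of the box $x$.
\end{Theorem}

Let $\mathbb I=\frac{\delta_0}{2}+\Z$ if $p=0$, and $\mathbb I=\Z$ if $p>0$. The natural module $\V$ has basis $\{v_a\mid a\in\mathbb I\}$, with
\[
e_iv_a=\delta_{a,i+\hf}\,v_{a-1},\qquad f_iv_a=\delta_{a,i-\hf}\,v_{a+1}.
\]
The subscripts of the Kronecker symbols are compared in $K$. An operator has \emph{degree} $n$ if it sends each $v_a$ into $\C v_{a-n}$. Define $Jv_a=v_{-a}$, and let $\V_\pm$ be the $\pm1$-eigenspaces of $J$. Since $Je_iJ=f_{-i}$, each $\tilde e_i$ commutes with $J$.

\begin{Lemma}\label{fixed}
Suppose $I'=-I'\subseteq I_0$. Let $\mathfrak s\subset\operatorname{End}(\V)$ be the Lie algebra generated by $e_i,f_i$ for $i\in I'$, and let $\mathfrak s^J$ be the centralizer of $J$ in it. Let $\g'$ be generated by the $\tilde e_i$, and let $\mathfrak h'$ be spanned by the $h_i-h_{-i}$, for $i\in I'$. Then $\mathfrak s^J=\g'+\mathfrak h'$ and $[\mathfrak s^J,\mathfrak s^J]\subseteq\g'$.
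\end{Lemma}

\begin{proof}
An iterated bracket of $\tilde e_{-i_1},\dots,\tilde e_{-i_m}$ equals the same bracket of $f_{i_1},\dots,f_{i_m}$ plus terms of degree greater than $-m$. So we can remove the components of negative degree from any element of $\mathfrak s^J$ by subtracting elements of $\g'$. Conjugation by $J$ reverses degrees, so the remainder has degree zero. It lies in $\mathfrak h'$ because $Jh_iJ=-h_{-i}$. The second claim follows since $\mathfrak h'$ is abelian and $[\mathfrak h',\tilde e_i]\subseteq\C\tilde e_i$.
\end{proof}

\section{Submodules in the case $p=0$}

In this section $p=0$. The module in Theorem~\ref{RS} is the semi-infinite wedge space spanned by the vectors $v_{a_1}\wedge v_{a_2}\wedge\cdots$ with $a_1>a_2>\cdots$ and $a_m=\frac{\delta_0}{2}-m$ for $m\gg0$; see \cite[\S5]{RS}.

For $N\in\mathbb I$ with $N\geq|\delta_0|+2$, let $\V^N$ be spanned by the $v_a$ with $|a|\le N$. Put $\V^N_\pm=\V^N\cap\V_\pm$, $n_\pm=\dim\V^N_\pm$ and $k=N+\frac{\delta_0}{2}$. Then $\KK$ is the increasing union of the spaces
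\[
\KK^N=\Big(\bigwedge\nolimits^{k}\V^N\Big)\wedge v_{-N-1}\wedge v_{-N-2}\wedge\cdots=\bigoplus_{x+y=k}\KK_{x,y},
\]
where $\KK_{x,y}\cong\bigwedge^x\V^N_+\otimes\bigwedge^y\V^N_-$. Note that $x+y$ determines $N$. We have $k-n_-=\lfloor\delta_0/2\rfloor$ and $k-n_+=\lceil\delta_0/2\rceil-1$. Hence $\KK_{x,y}\ne0$ exactly when $x\ge x_0$ and $y\ge y_0$, where
\[
x_0=\max(0,\lfloor\delta_0/2\rfloor),\qquad y_0=\max(0,\lceil\delta_0/2\rceil-1).
\]

\begin{Theorem}\label{zero}
For $x\ge x_0$ and $y\geq y_0$, let $\KK(x,y)=\sum_{x'\ge x,\,y'\ge y}\KK_{x',y'}$.
\begin{enumerate}
\item The $\KK(x,y)$ are exactly the nonzero $\g$-submodules of $\KK$. We have $\KK(x',y')\subseteq\KK(x,y)$ if and only if $x'\ge x$ and $y'\ge y$.
\item The irreducible subquotients of $\KK$ are the modules on the left below. As modules over $\mathfrak{sl}(\V_+)\oplus\mathfrak{sl}(\V_-)\subseteq\g$,
\begin{align*}
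\KK(x,y)/\KK(x+1,y)&\cong\bigwedge\nolimits^x\V_+\otimes\bigwedge\nolimits^{x-\lfloor\delta_0/2\rfloor}\V_-^\vee,\\
\KK(x,y)/\KK(x,y+1)&\cong\bigwedge\nolimits^y\V_-\otimes\bigwedge\nolimits^{y+1-\lceil\delta_0/2\rceil}\V_+^\vee,
\end{align*}
where $\vee$ denotes the restricted dual.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $\g^N$ be generated by the $\tilde e_i$ with $|i|<N$. It preserves each summand $\KK_{x,y}$ of $\KK^N$. By Lemma~\ref{fixed} it contains $\mathfrak{sl}(\V^N_+)\oplus\mathfrak{sl}(\V^N_-)$, so the nonzero summands are irreducible.

Two different summands can be isomorphic over this subalgebra only if $n_+=n_-$ and they are $\KK_{n_+,0}$ and $\KK_{0,n_-}$. In that case $\delta_0$ is odd, and $\tilde e_0$ acts on them by $1$ and $-1$. So the summands are pairwise non-isomorphic over $\g^N$.

The vector $v_{-N-1}$ has nonzero components in both $\V_+$ and $\V_-$. Therefore
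\begin{equation}\label{pascal}
\KK_{x,y}\subseteq\KK_{x+1,y}\oplus\KK_{x,y+1},
\end{equation}
and both projections are injective. So $\KK(x,y)$ is the increasing union over $N$ of the direct sums of the $\KK_{x',y'}\subseteq\KK^N$ with $x'\geq x$ and $y'\geq y$, and it meets $\KK^N$ in exactly this sum. Thus it is a submodule, and the inclusions are as stated.

Let $M\ne0$ be a submodule, and let $\Sigma$ be the set of pairs with $0\ne\KK_{x,y}\subseteq M$. Each $M\cap\KK^N$ is a sum of summands. By \eqref{pascal}, a pair $(x,y)$ with $\KK_{x,y}\neq0$ lies in $\Sigma$ if and only if $(x+1,y)$ and $(x,y+1)$ do. Let $x$ and $y$ be the least first and second coordinates occurring in $\Sigma$, say $(x,y_1),(x_1,y)\in\Sigma$. Then $\Sigma$ contains every $(x',y')$ with $x'\ge x$, $y'\ge y$ and $x'+y'\ge x_1+y_1$. Hence $M=\KK(x,y)$, proving (1).

The first quotient in (2) is the direct limit of the modules $\bigwedge^x\V_+^N\otimes\bigwedge^{k-x}\V^N_-$, along the exterior product with the new basis vector of $\V_-^{N+1}$. Identifying $\bigwedge^{k-x}\V^N_-$ with $\bigwedge^{n_--k+x}(\V^N_-)^*$ gives the first formula. The second is obtained in the same way.
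\end{proof}

\section{The Lie algebra $\g$ and the current algebra}

In the rest of the paper $p=2r+1>0$. Define $tv_a=v_{a-p}$. Then $\V$ is a free $\C[t,t^{-1}]$-module with basis $v_1,\dots,v_p$, and $\mathfrak{sl}_K=\slp[t,t^{-1}]\oplus\C c$. The affine node is $\hf\in I_0$, with $e_{\hf}=tE_{p,1}$ and $f_{\hf}=t^{-1}E_{1,p}$.

Put $s=t+t^{-1}$ and $u_a=v_a-v_{-a}$. Then
\begin{equation}\label{cheb}
u_{p+a}=su_a+u_{p-a},
\end{equation}
and $\V_-$ is a free $\C[s]$-module with basis $u_1,\dots,u_p$. For $x\in\g$, let $\iota(x)\in\slp[s]$ be the matrix of $x$ on $\V_-$ in this basis. We embed $\slp[s]$ in $\mathfrak{sl}_K$ by substituting $t^{-1}$ for $s$. From $u_0=0$ and \eqref{cheb} we get
\[
\iota(\tilde e_{\hf})=f_{-\hf},\qquad \iota(\tilde e_{-\hf})=2e_{-\hf}+f_{\hf},\qquad \iota(\tilde e_i)=\tilde e_i\quad(i\neq\pm\tfrac12).
\]

\begin{Theorem}\label{untwist}
The homomorphism $\iota$ is injective. For every dominant integral weight $\Lambda$ there is a linear automorphism $\Gamma$ of $V(\Lambda)$ which commutes with all $h_i-h_{-i}$ and satisfies $\Gamma(xv)=\iota(x)\Gamma(v)$ for $x\in\g$ and $v\in V(\Lambda)$.
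\end{Theorem}

\begin{proof}
Let $F=\C((t))$. The action on $V(\Lambda)$ extends to $\mathfrak L=\slp(F)\oplus\C c$, since each vector is killed by all elements of large degree. The element $s^{-1}$ is a uniformizer of $F$, and $u_1,\dots,u_p$ is an $F$-basis of $F\otimes_{\C[t,t^{-1}]}\V$. Let $\gamma$ be the continuous $\C$-linear automorphism of this space with
\[
\gamma(s^ku_a)=t^{-k}v_a\qquad(k\in\Z,\ 1\le a\le p).
\]
We have $s^ku_a=t^{-k}(1+t^2)^k(v_a-v_{-a})$. So $\gamma-1$ is a sum of operators of positive even degree.

Conjugation by $\gamma$ is an automorphism of $\slp(F)$, composed of a conjugation by an element of $GL_p(F)$ and a change of uniformizer. The former changes the cocycle $\operatorname{Res}\operatorname{tr}(dx\cdot y)$ by a coboundary, and the latter preserves it. So this automorphism lifts to an automorphism $\hat\gamma$ of $\mathfrak L$ which fixes $c$.

If $x\in\mathfrak L$ has degree $m$, then
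\begin{equation}\label{unip}
\hat\gamma(x)=x+(\text{terms of degrees }m+2,\ m+4,\dots).
\end{equation}
Indeed, this holds modulo $\C c$. It follows exactly because $x$ is a sum of brackets of homogeneous elements, and a bracket depends only on its arguments modulo $\C c$.

The pullback of $V(\Lambda)$ along $\hat\gamma$ is irreducible. By \eqref{unip} it has a highest weight vector of weight $\Lambda$, so it is isomorphic to $V(\Lambda)$. This gives $\Gamma$ with $\Gamma(xv)=\hat\gamma(x)\Gamma(v)$ for all $x\in\mathfrak L$.

By construction $\hat\gamma(\tilde e_i)\equiv\iota(\tilde e_i)$ modulo $\C c$. Both sides have only components of odd degree, so they are equal. Hence $\hat\gamma|_\g=\iota$. Finally, $h_i-h_{-i}$ acts on $v_a$ and $v_{-a}$ by the same scalar and commutes with $t$. So it commutes with $\gamma$, and by \eqref{unip} it is fixed by $\hat\gamma$.
\end{proof}

Regard $u_1,\dots,u_p$ as the standard basis of $\C^p$, and put $u_a^\pm=u_a\pm u_{p-a}$ for $1\le a\le r$. Let $W_\pm$ be spanned by $u_p,u_1^\pm,\dots,u_r^\pm$. Define
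\[
\mathfrak k=\{X\in\slp[s]\mid X(2)W_+\subseteq W_+,\ X(-2)W_-\subseteq W_-\}.
\]
Let $\chi_\pm(X)$ be the trace of $X(\pm2)$ on $\C^p/W_\pm$. These are characters of $\mathfrak k$, and we put $\chi=\chi_++\chi_-$.

\begin{Prop}\label{image}
We have $\iota(\g)=\{X\in\mathfrak k\mid\chi(X)=0\}$.
\end{Prop}

\begin{proof}
Let $\mathfrak s=\slp[t,t^{-1}]$. An element of $\mathfrak s^J$ preserves $\V_-$ and its sublattice $(t^{-1}-t)\V_+$. Conversely, suppose $X\in\slp[s]$ preserves this sublattice. Its $\C(t)$-linear extension preserves $\V_-$ and $\V_+$, and so it belongs to $\mathfrak s^J$.

The sublattice is generated over $\C[s]$ by the vectors
\[
(t^{-1}-t)(v_a+v_{-a})=u_{p+a}+u_{p-a},\qquad 0\le a<p.
\]
By \eqref{cheb}, it is also generated by $u_p$ and the vectors $(s+2)u_a^+$ and $(s-2)u_a^-$. So it consists of the $w\in\C^p[s]$ with $w(\pm2)\in W_\pm$. Thus restriction to $\V_-$ identifies $\mathfrak s^J$ with $\mathfrak k$.

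For $i\ne0,\pm\hf$ we have $[\tilde e_i,\tilde e_{-i}]=h_i-h_{-i}$. By Lemma~\ref{fixed}, $\iota(\g)$ has codimension at most one in $\mathfrak k$. It remains to see that the nonzero character $\chi$ vanishes on the generators. For $i\ne0$, the element $\tilde e_i$ is a nonzero multiple of $[h_i-h_{-i},\tilde e_i]$, so every character kills it. The element $\iota(\tilde e_0)=E_{r,r+1}+E_{r+1,r}$ acts on $u_r^\pm$ by $\pm1$, and kills $u_p$ and the other $u_a^\pm$. Hence $\chi_\pm(\iota(\tilde e_0))=\mp1$.
\end{proof}

From now on we identify $\g$ with $\iota(\g)$. We view $V(\Lambda)$ as a module over $\slp[s,s^{-1}]\oplus\C c$, with $s$ in the role of $t^{-1}$. By Theorem~\ref{untwist}, this does not change the $\g$-module.

Let $\ft\subset\slp$ be the Cartan subalgebra which is diagonal in the basis $\{u_a^\pm,u_p\}$. Denote its root and weight lattices by $\mathsf Q$ and $\mathsf P$, and its root vectors and coroots by $x_\alpha$ and $h_\alpha$. Fix a triangular decomposition $\slp=\fn^-\oplus\ft\oplus\fn^+$. Put $\kappa=s^2-4$, $\g_0=\g\cap\ft[s]$ and $\ft'=\g\cap\ft$.

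Proposition~\ref{image} gives
\begin{equation}\label{roots}
\g=\g_0\oplus\bigoplus_\alpha x_\alpha\otimes\mathfrak j_\alpha,\qquad \kappa\in\mathfrak j_\alpha,\qquad\mathfrak j_\alpha+\mathfrak j_{-\alpha}=\C[s],
\end{equation}
for certain ideals $\mathfrak j_\alpha$ of $\C[s]$. The restriction $\chi|_\ft$ is minus the weight of $u_p$. Therefore $\g_0+\ft=\ft[s]$, and no root vanishes on $\ft'=\ker\chi|_\ft$, since $p\ge3$. Note also that $\tilde e_0$ is a coroot lying in $\ft'$.

\section{Extremal vectors and submodules}

Let $V=V(\Lambda)$ have level $\ell>0$. It has the energy grading $V=\bigoplus_{n\ge0}V[n]$, in which $s$ has energy $1$. The space $V[0]$ is an irreducible $\slp$-module, with highest weight $\bar\Lambda$ and highest weight vector $v_\Lambda$. Write $V_\beta$ for the $\ft$-weight spaces. By \cite[Proposition~11.4]{Kac},
\begin{equation}\label{energy}
V_\beta[n]\neq0\ \Longrightarrow\ 2\ell n\ge|\beta|^2-|\bar\Lambda|^2.
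\end{equation}
Equality holds exactly on the orbit of $\Lambda$ under the affine Weyl group. Then $V_\beta[n]$ is a line, and its nonzero vectors are called \emph{extremal}.

For $\nu\in\mathsf Q$, the translation $t_\nu$ lifts to an invertible operator $T_\nu$ on $V$ \cite[\S\S3.8,~6.5]{Kac}. It sends extremal vectors of weight $\beta$ to extremal vectors of weight $\beta+\ell\nu$. It conjugates $x_\alpha s^k$ to a nonzero multiple of $x_\alpha s^{k+(\alpha,\nu)}$.

\begin{Lemma}\label{extract}
Let $0\ne v=\sum_\beta v_\beta\in V$. Suppose $\nu\in\mathsf Q$ is strictly dominant and the numbers $(\beta,\nu)$ with $v_\beta\ne0$ are distinct. Then $w_m:=T_\nu^mv_\Lambda$ lies in $U(\g)v$ for all $m\gg0$.
\end{Lemma}

\begin{proof}
The weight $\mu_m=\bar\Lambda+m\ell\nu$ of $w_m$ is dominant. By \eqref{energy}, $w_m$ is killed by $\fn^+[s^{-1}]$ and by $\ft\otimes s^{-1}\C[s^{-1}]$. Hence
\[
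D_m:=U(\fn^-[s^{-1}])w_m=U(\slp[s^{-1}])w_m
\]
contains the Demazure module of $t_\nu^m$.

Demazure modules increase along the Bruhat order and their union is $V$; see \cite[Chapter~VIII]{Ku}. The length of $t_\nu^m$ is $m$ times that of $t_\nu$. A reduced word for $t_\nu$ involves every simple reflection, since $t_\nu$ has infinite order. So $t_\nu^m$ lies above all elements of length at most $m$. Thus any finite dimensional subspace of $V$ lies in $D_m$ for $m\gg0$. It then also lies, for $m\gg0$, in
\begin{equation}\label{dem}
T_\nu^2D_{m-2}\subseteq U(\fn^-\otimes s^{-2}\C[s^{-1}])w_m .
\end{equation}

Let $\beta_0$ minimize $(\beta,\nu)$ among the weights of $v$, and let $w$ be the component of $v_{\beta_0}$ of highest energy. Apply \eqref{dem} to the weight and energy space containing $w$, and use the nondegenerate contravariant form. For $m\gg0$ we obtain a product $u$ of elements $x_\alpha s^k$, all with $k\ge2$, such that $uw$ is a nonzero multiple of $w_m$.

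Replace each factor $x_\alpha s^k$ of $u$ by $x_\alpha s^{k-2}\kappa$. The result $u'$ lies in $U(\g)$ by \eqref{roots}, and $u'-u$ has the same weight as $u$ and lower energy. So $u'v_{\beta_0}=uw$ by \eqref{energy}.

For $\beta\ne\beta_0$, the vector $u'v_\beta$ has weight $\mu_m+\beta-\beta_0$. Its energy exceeds that of $w_m$ by at most a constant independent of $m$. Since $(\beta-\beta_0,\nu)>0$, the difference $|\mu_m+\beta-\beta_0|^2-|\mu_m|^2$ tends to infinity. So $u'v_\beta=0$ for $m\gg0$, again by \eqref{energy}. Hence $u'v=uw$.
\end{proof}

\begin{Theorem}\label{uniform}
Any two nonzero $\g$-submodules of $V(\Lambda)$ have nonzero intersection, and $V(\Lambda)$ has no irreducible $\g$-submodule.
\end{Theorem}

\begin{proof}
For two nonzero vectors we can use the same $\nu$ in Lemma~\ref{extract}, which gives the first claim. The spaces $\bigoplus_{n'\ge n}V[n']$ are nonzero submodules with zero intersection. An irreducible submodule would meet each of them, and so be contained in all of them.
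\end{proof}

For the remainder of the paper $V=\KK$, so $\ell=1$. Let $0\le j<p$ be congruent to $\frac{\delta_0}{2}-1$. Then $V[0]=\bigwedge^j\C^p$, and we write $\omega$ for its highest weight. By the Frenkel--Kac construction \cite{FK}, \cite[\S14.8]{Kac}, the weights of $V$ form the coset $\omega+\mathsf Q$. Each $V_\beta$ contains an extremal vector $e^\beta$, and it is freely generated by $e^\beta$ over $S=U(\ft\otimes s\C[s])$.

\begin{Theorem}\label{cofinite}
Every nonzero $\g$-submodule $N$ of $\KK$ contains $V_\beta$ for all but finitely many $\beta$.
\end{Theorem}

\begin{proof}
Call $\beta$ \emph{good} if $e^\beta\in N$. Since $\g_0+\ft=\ft[s]$, we have $V_\beta\subseteq N$ for good $\beta$. By Lemma~\ref{extract} a good weight exists.

Suppose $\beta$ is good, $\alpha$ is a root, $m\ge1$, and $k:=m+(\alpha,\beta)\ge2$. We claim that $\beta+m\alpha$ is good. The vector $e^\beta$ has weight $-m$ for the $\mathfrak{sl}_2$ generated by $x_\alpha s^k$ and $x_{-\alpha}s^{-k}$. So $(x_\alpha s^k)^me^\beta$ is a nonzero multiple of $e^{\beta+m\alpha}$. By \eqref{energy} it equals $(x_\alpha s^{k-2}\kappa)^me^\beta$, which lies in $N$.

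Identify $\omega+\mathsf Q$ with $\{\beta\in\Z^p\mid\sum_a\beta_a=j\}$. The claim can be restated as follows.
\begin{itemize}
\item[$(*)$] A weight $\beta'$ is good if a good weight is obtained from it by replacing two coordinates $(\beta'_a,\beta'_b)$ by a pair $(x,y)$ with the same sum and with $\beta'_b+2\le x\le\beta'_a-1$. These inequalities are equivalent to $\beta'_b+1\le y\le\beta_a'-2$.
\end{itemize}

Fix a good $\beta$. We prove the following by induction on $|A|\ge2$: if $\beta'$ agrees with $\beta$ outside $A\subseteq\{1,\dots,p\}$ and $|\beta'|$ is large enough, then $\beta'$ is good. The case $|A|=p$ is the theorem.

Let $\beta'_a$ and $\beta'_b$ be the largest and smallest coordinates in $A$. The sum over $A$ is fixed, so both $\beta'_a$ and $-\beta'_b$ tend to infinity with $|\beta'|$. If $|A|=2$, apply $(*)$ with $(x,y)=(\beta_a,\beta_b)$.

Otherwise choose a third index $d\in A$. If $\beta'_d<\beta_d$, use $(*)$ for the pair $(a,d)$ with $y=\beta_d$. If $\beta'_d>\beta_d$, use it for the pair $(d,b)$ with $x=\beta_d$. If $\beta'_d=\beta_d$, do nothing. In each case the resulting weight agrees with $\beta$ outside $A\setminus\{d\}$ and retains one of the large coordinates $\beta'_a,\beta'_b$. It is good by induction, and hence so is $\beta'$.
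\end{proof}

Following \cite{RS}, let $\wt_0(\lambda)$ be the class of $\wt(\lambda)$ modulo the span over $\Z$ of the elements $\alpha_i+\alpha_{-i}$. It is constant on blocks \cite[Corollary~4.7]{RS}. Its fibres are the \emph{partial blocks}, and the classes $[P(\lambda)]$ in one fibre span a \emph{block component} of $\KK$.

\begin{Cor}\label{blocks}
Every nonzero $\g$-submodule of $\KK$ contains all but finitely many block components. Every nonzero thick tensor ideal of the additive Karoubi envelope of $\mathcal B(\delta_0)$ contains all indecomposable objects outside finitely many partial blocks.
\end{Cor}

\begin{proof}
All standard sections of $P(\lambda)$ lie in its partial block. So by Theorem~\ref{RS}, each block component consists of vectors of a single weight for the span $\mathfrak h'$ of the $h_i-h_{-i}$. We have $\mathfrak h'\subseteq\ft+\C c$. By Theorems~\ref{untwist} and~\ref{cofinite}, a nonzero submodule contains all but finitely many $\mathfrak h'$-weight spaces.

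Write $\wt(\lambda)=\varpi_{\frac{\delta_0-1}2}-\sum_i m_i\alpha_i$. Its restriction to $\mathfrak h'$ determines the image of $(m_i-m_{-i})_i$ under the Cartan matrix. The kernel of that matrix consists of the constant vectors, so the restriction determines all $m_i-m_{-i}$. These numbers and the parity of $m_0$ determine $\wt_0(\lambda)$. So each $\mathfrak h'$-weight space contains at most two block components, and the first claim follows.

The Karoubi envelope is equivalent to the category of finitely generated projective $B$-modules. Tensoring with the generating object corresponds to $\bigoplus_i\tilde E_i$ \cite[\S3]{RS}. So the classes $[P(\lambda)]$ belonging to a thick ideal span a $\g$-submodule, and the first claim applies.
\end{proof}

\section{Irreducible quotients and subquotients}

Let $Z\subset\C$ be a finite set containing $\pm2$, and put $\phi_Z=\prod_{a\in Z}(s-a)$. Write the stabilizer of $W_\pm$ in $\slp$ as $\mathfrak l_\pm\oplus\mathfrak u_\pm$, where $\mathfrak u_\pm$ is the nilradical and $\mathfrak l_\pm\supset\ft$ is a Levi subalgebra. Evaluation at the points of $Z$ gives a surjection
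\[
\mathfrak k\longrightarrow\mathfrak l_Z:=\mathfrak l_+\oplus\mathfrak l_-\oplus\bigoplus_{a\in Z\setminus\{\pm2\}}\slp .
\]
Its kernel $\mathfrak r_Z$ lies in $\g$. By Proposition~\ref{image}, the reductive Lie algebra $\mathfrak l_Z$ is the direct sum of $\g/\mathfrak r_Z$ and a central line.

\begin{Lemma}\label{finite}
Let $M$ be an irreducible $\g$-module which is a sum of finitely many $\ft'$-weight spaces. Then $M$ is finite dimensional, and $\mathfrak r_ZM=0$ for some $Z$.
\end{Lemma}

\begin{proof}
Choose $h\in\ft'$ on which all roots are real and nonzero. It gives a decomposition $\g=\g_-\oplus\g_0\oplus\g_+$. An eigenspace of $h$ on $M$ whose eigenvalue has maximal real part is irreducible over $\g_0$, by the PBW theorem. Since $U(\g_0)$ is commutative of countable dimension, this eigenspace is a line $\C w$. Let $\psi$ be the character of $\g_0$ on it.

Suppose $\alpha(h)>0$. Put $E=x_\alpha\otimes\kappa$ and $F_k=x_{-\alpha}\otimes\kappa^{2k+1}$ for $k\geq0$. The $F_k$ commute with each other. For a polynomial $q$ in the $F_k$ we have $Eqw=(\mathcal Dq)w$, where
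\[
\mathcal D=\sum_k\psi(h_\alpha\otimes\kappa^{2k+2})\frac{\partial}{\partial F_k}-\sum_{k,l}F_{k+l+1}\frac{\partial^2}{\partial F_k\partial F_l}.
\]
The second sum raises the total index of a monomial by one, and the first never raises it. Hence $\mathcal D^nF_0^{n+1}=\sum_{k\le n}c_kF_k$, and only the second sum contributes to $c_n$. These contributions all have the same sign, so $c_n\ne0$.

For large $n$ we have $F_0^{n+1}w=0$. Therefore $(x_{-\alpha}\otimes\phi_\alpha)w=0$ for some nonzero $\phi_\alpha\in\kappa\C[s]$. Applying $x_\alpha\otimes\kappa\C[s]$ shows that $\psi$ vanishes on $h_\alpha\otimes\kappa\phi_\alpha\C[s]$.

Let $\phi=\kappa\prod_\alpha\phi_\alpha$, and let $\mathfrak i=\slp\otimes\phi\C[s]$, an ideal of $\g$. Then $\mathfrak iw=(\mathfrak i\cap\g_-)w$, and this space is stable under $\g_0\oplus\g_+$. The submodule it generates does not contain $w$, so $\mathfrak iM=0$. Now $M=U(\g_-)w$, the algebra $\g/\mathfrak i$ is finite dimensional, and $M$ has finitely many weights. Thus $\dim M<\infty$.

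Let $Z$ be the set of zeros of $\phi$. Then $\mathfrak r_Z/\mathfrak i$ is a solvable ideal of $\g/\mathfrak i$, so it acts on $M$ by scalars. It suffices to show that $\mathfrak r_Z=[\g,\mathfrak r_Z]$. The root spaces of $\mathfrak r_Z$ lie in $[\ft',\mathfrak r_Z]$. The remaining part is $\ft\otimes\phi_Z\C[s]$. It is spanned by the brackets $[x_\alpha\otimes\mathfrak j_\alpha,\,x_{-\alpha}\otimes\phi_Z\C[s]]$, because $\mathfrak j_\alpha+\mathfrak j_{-\alpha}=\C[s]$.
\end{proof}

By Theorem~\ref{uniform}, an irreducible subquotient $N_1/N_2$ of $\KK$ has $N_2\ne0$. By Theorem~\ref{cofinite}, Lemma~\ref{finite} applies to it.

We now construct functionals on $V$. The Frenkel--Kac formula says that, for $u\in S$,
\begin{equation}\label{vertex}
\sum_{k\in\Z}y^{-k-1}(x_\alpha s^k)\,ue^{\beta-\alpha}=\pm\,y^{-(\alpha,\beta)}\exp\Big(\sum_{n>0}\frac{h_\alpha s^n}{n}\,y^{-n}\Big)\,u_\alpha(y)\,e^\beta .
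\end{equation}
Here $u\mapsto u_\alpha(y)$ is the algebra map $S\to S[y]$ with $hs^n\mapsto hs^n-\alpha(h)y^n$.

Let $\mu=(\mu_a)_{a\in\C}$ be a finitely supported family in $\mathsf P$ with $\beta=\sum_a\mu_a\in\omega+\mathsf Q$. Define a character of $\ft[s]$ by $\psi_\mu(h\otimes\phi)=\sum_a\mu_a(h)\phi(a)$. Let $\xi_\mu\in V^*$ be given by $\xi_\mu(ue^\beta)=\psi_\mu(u)$ for $u\in S$, and by zero on the other weight spaces. Up to a scalar, it is the only functional with $\xi_\mu(xv)=\psi_\mu(x)\xi_\mu(v)$ for all $x\in\ft[s]$.

\begin{Lemma}\label{functional}
Let $\phi\in\C[s]$. Then $\xi_\mu$ vanishes on $(x_\alpha\otimes\phi)V$ if and only if $\phi(y)\prod_a(y-a)^{-(\alpha,\mu_a)}$ is a polynomial.
\end{Lemma}

\begin{proof}
By \eqref{vertex}, $\xi_\mu\big((x_\alpha\otimes\phi)ue^{\beta-\alpha}\big)$ is, up to sign, the coefficient of $y^{-1}$ in the expansion at infinity of
\[
\psi_\mu(u_\alpha(y))\,\phi(y)\prod_a(y-a)^{-(\alpha,\mu_a)}.
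\]
The map $u\mapsto\psi_\mu(u_\alpha(y))$ is an algebra homomorphism sending $h_\alpha s$ to a polynomial of degree one. So it maps $S$ onto $\C[y]$, and the result follows.
\end{proof}

\begin{Prop}\label{coinv}
As modules over $\slp[s]/\slp\otimes\phi_Z\C[s]=\bigoplus_{a\in Z}\slp$,
\[
V/(\slp\otimes\phi_Z\C[s])V\cong\bigoplus_k\ \bigotimes_{a\in Z}\bigwedge\nolimits^{k(a)}\C^p ,
\]
where $k$ runs over the functions $Z\to\{0,\dots,p-1\}$ with $\sum_ak(a)\equiv j\pmod p$.
\end{Prop}

\begin{proof}
Each $x_\alpha\otimes\phi$ acts locally nilpotently on $V$. So the left side is a direct sum of finite dimensional irreducible modules, and it is enough to compare characters.

A functional on its weight space of weight $\mu=(\mu_a)_{a\in Z}$ pulls back to a multiple of $\xi_\mu$, and it is zero unless $\sum_a\mu_a\in\omega+\mathsf Q$. By Lemma~\ref{functional}, $\xi_\mu$ descends to the quotient if and only if $(\alpha,\mu_a)\le1$ for all $\alpha$ and $a$. The integral weights satisfying these inequalities are the weights of the modules $\bigwedge^n\C^p$ with $0\le n<p$, each occurring once.
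\end{proof}

\begin{Defn}
For $0\le n<p$, put $M_a^n=\bigwedge^n\C^p$ if $a\ne\pm2$, and
\[
M^n_{\pm2}=\begin{cases}\bigwedge^n(\C^p/W_\pm),&\text{if }n\le r,\\[2pt] \bigwedge^r(\C^p/W_\pm)\otimes\bigwedge^{n-r}W_\pm,&\text{if }n>r.\end{cases}
\]
For a finitely supported function $k:\C\to\{0,\dots,p-1\}$, let $M(k)=\bigotimes_aM_a^{k(a)}$. An element $X\in\g$ acts on the factor at $a$ through $X(a)$.
\end{Defn}

\begin{Theorem}\label{maximal}
The irreducible quotients of the $\g$-module $\KK$ are the $M(k)$ with $\sum_ak(a)\equiv\frac{\delta_0}{2}-1\pmod p$. They are pairwise non-isomorphic, and $\dim\Hom_\g(\KK,M(k))=1$ for each of them. The intersection of the maximal submodules of $\KK$ is zero.
\end{Theorem}

\begin{proof}
By Lemma~\ref{finite}, each irreducible quotient factors through $V/\mathfrak r_ZV$ for all large enough $Z$. The $\mathfrak u_\pm$-coinvariants of $\bigwedge^n\C^p$ are $M^n_{\pm2}$. So Proposition~\ref{coinv} gives
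\[
V/\mathfrak r_ZV\cong\bigoplus_k M(k),
\]
the sum over the $k$ supported in $Z$ with $\sum_ak(a)\equiv j$. Each $M(k)$ is irreducible over $\mathfrak l_Z$, and hence over $\g$. The first two assertions will follow once these modules are shown to be non-isomorphic.

Suppose $M(k)\cong M(k')$, and restrict to $[\mathfrak l_Z,\mathfrak l_Z]$. We find $k(a)=k'(a)$, except that $\{k(a),k'(a)\}=\{0,r\}$ is possible for $a=\pm2$. Neither $r$ nor $2r$ is divisible by $p$. So if $k\neq k'$, then the values of $k$ and $k'$ at $(2,-2)$ are $(r,0)$ and $(0,r)$ in some order. The two modules then differ by the character $\chi_+-\chi_-$, which is nonzero on $\tilde e_0$. So $\tilde e_0$ has different traces on them, a contradiction.

For $n\equiv j$, let $k$ take the value $1$ at $n$ points other than $\pm2$ and vanish elsewhere. Then $V\to M(k)=(\C^p)^{\otimes n}$ is a map of $\slp[s]$-modules. It is nonzero on $V_\beta$, where $\beta$ is $n$ times the highest weight of $\C^p$. So the intersection of the maximal submodules fails to contain infinitely many weight spaces. It is zero by Theorem~\ref{cofinite}.
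\end{proof}

\begin{Theorem}\label{factors}
An irreducible $\g$-module is a subquotient of $\KK$ if and only if it is finite dimensional and $\tilde e_0$ has integer eigenvalues on it.
\end{Theorem}

\begin{proof}
The conditions are necessary by Lemma~\ref{finite}, and because $\tilde e_0$ is a coroot of $\ft$.

For the converse, suppose first that all $\mu_a$ are dominant and $\beta=\sum_a\mu_a\in\omega+\mathsf Q$. Let $L(\mu_a)$ be the irreducible $\slp$-module of highest weight $\mu_a$. We show that the evaluation module $\bigotimes_aL(\mu_a)$ is an $\slp[s]$-subquotient of $V$.

By Lemma~\ref{functional}, $\xi_\mu$ kills $\fn^-[s]V$. Let $N$ be the largest $\slp[s]$-submodule on which $\xi_\mu$ vanishes. By the PBW theorem, $N$ contains all $V_{\beta'}$ with $\beta'\not\le\beta$, and also $V_\beta\cap\ker\xi_\mu$. So the image of $e^\beta$ in $V/N$ is nonzero, is killed by $\fn^+[s]$, and transforms under $\ft[s]$ by $\psi_\mu$. The module it generates has $\bigotimes_aL(\mu_a)$ as its irreducible quotient.

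Now let $M$ be as in the statement. It is generated by a $\ft'$-eigenvector, so Lemma~\ref{finite} applies. Extend $M$ to an $\mathfrak l_Z$-module, with highest weight $(\mu_a)_{a\in Z}$. Then $\mu_a\in\mathsf P$ for $a\ne\pm2$, and $\mu_{\pm2}\in\mathsf P+\C\chi_\pm$. We may twist the extension by any multiple of $\chi$, and so we arrange that $\mu_2\in\mathsf P$. Since $\tilde e_0$ has integer eigenvalues and $\chi_-(\tilde e_0)=1$, also $\mu_{-2}\in\mathsf P$. The class of $\chi|_\ft$ generates $\mathsf P/\mathsf Q$. After a further twist by an integer multiple of $\chi$, we have $\sum_a\mu_a\in\omega+\mathsf Q$.

Let $\mu_a^+$ be the dominant conjugate of $\mu_a$. The weight $\mu_{\pm2}$ is extremal in $L(\mu^+_{\pm2})$ and is dominant for $\mathfrak l_\pm$. So it is the highest weight of a composition factor of $L(\mu^+_{\pm2})$ over $\mathfrak l_\pm\oplus\mathfrak u_\pm$. Hence $M$ is a composition factor of the $\g$-module $\bigotimes_aL(\mu_a^+)$, which is a subquotient of $V$ by the first part.
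\end{proof}

Our last result shows that the full submodule lattice is far larger than in Theorem~\ref{zero}.

\begin{Prop}\label{wild}
The $\g$-module $\KK$ has a subquotient which is an infinite direct sum of copies of one irreducible module. In particular, $\KK$ is not Noetherian.
\end{Prop}

\begin{proof}
Let $\pi:V\to V[0]$ be the projection. It is $\slp[s]$-linear for the action on $V[0]$ by evaluation at $s=0$, and $V[0]$ is irreducible over $\g$. Let $N$ be the set of $v\in\ker\pi$ with $\pi(xs^mv)=0$ for all $x\in\slp$ and $m\in\Z$. The commutation relations show that $N$ is a graded $\slp[s]$-submodule.

The Sugawara operators satisfy $[L_n,xs^m]=m\,xs^{m-n}$ \cite[\S12.8]{Kac}. So for $n>0$ the map $\pi L_n:N\to V[0]$ is $\slp[s]$-linear. It vanishes outside $N[n]$. It suffices to show that it is nonzero for all large $n$.

Under the contravariant form, $N[n]$ is the orthogonal complement in $V[n]$ of $(\slp s^n)V[0]$. So we need only check that $L_{-n}e^\omega\notin(\slp s^n)V[0]$. View $S$ as a polynomial ring on $\ft\otimes s\C[s]$. In the Frenkel--Kac construction, $L_{-n}e^\omega=q_ne^\omega$ with $q_n\in S$ of degree exactly two, for $n\ge2$.

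The part of $(\slp s^n)V[0]$ of weight $\omega$ is spanned by the vectors $(hs^n)e^\omega$ with $h\in\ft$, and the vectors $x_\alpha s^ne^{\omega-\alpha}$ with $(\alpha,\omega)=1$. The former have degree one. By \eqref{vertex}, the latter have degree $n$, with leading terms $\pm(h_\alpha s)^n/n!$. These roots $\alpha$ are pairwise non-proportional, so the leading terms are linearly independent for large $n$. Thus no linear combination has degree two.
\end{proof}

\end{document}
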